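\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\def\la{\langle}
\def\ra{\rangle}
\def\cH{{\cal H}}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cZ{{\cal Z}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\bB{{\bf B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Wr}{Wr}
\def\qed{\hfill$\square$\par\medskip}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}:\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof}:\ }

\begin{document}
\centerline{\bf A FRACTIONAL HALL PLATEAU FOR INTERACTING ELECTRONS}
\centerline{\bf WITH RANDOMLY LOCATED DELTA IMPURITIES}
\vskip 0.5truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\noindent
We study electrons in the lowest Landau level of a sphere which interact through Haldane's
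pseudopotential and are scattered by a positive density of repulsive delta impurities. There
is one impurity at a random position in each cell of a grid, and the strengths need not be
small. For high magnetic field we prove that the densest zero-energy state has exponentially
decaying correlations and Hall conductance $1/3$, up to an exponentially small error. Its
filling factor is below $1/3$ and varies continuously with the field. If the impurities are
separated and their strengths are bounded below, this state is the unique ground state for an
interval of chemical potentials, with a gap independent of the volume. This gives a fractional
plateau at fixed chemical potential. The proof starts from the recently established spectral
gap of the model without impurities.
\vskip 0.2truecm
\centerline{\bf Running Title: Fractional Hall Plateau with Delta Impurities}
\centerline{PACS:\enskip 73.43.Cd, 71.10.Pm, 71.55.Jv}

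\section{Introduction}

The plateaux of the quantum Hall effect are caused by disorder. In a translation invariant
system the Hall conductance, in units of $e^2/h$, equals the filling factor, whereas on a
plateau the first stays fixed while the second moves. For non-interacting electrons this is
explained by localization$^{1,2}$, and delta impurities provide a particularly complete
picture. Dorlas, Macris and Pul\'e$^3$ placed them on a lattice and proved that at high field
the Landau level remains infinitely degenerate while all other states in the band are
localized. Pul\'e and Scrowston$^4$ obtained the same conclusion with each impurity at a random
position in its lattice cell, so that up to four of them can be arbitrarily close.

Much less has been proved for the fractional effect. In Laughlin's theory$^5$ the plateau at
$1/3$ appears because impurities pin the quasi-holes of an incompressible liquid. The liquid is
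the exact ground state of Haldane's pseudopotential$^6$, and its response to an impurity was
studied numerically long ago$^7$. The general theorems on the conductance of interacting
systems$^8$ assume a spectral gap. The topological computations for Laughlin states$^9$ concern
averages over fluxes and do not provide a gap. A gap was first obtained for a truncated model
on a thin cylinder$^{10}$. For the full pseudopotential it was proved in 2026 in Ref. 11, and
further bounds followed$^{12}$. The result closest to the present one is that of Ref. 13: the
gap survives a sufficiently weak bounded potential, at filling exactly $1/3$. That state
contains no quasi-holes, so it does not separate the conductance from the filling factor.

Here we add the pseudopotential $W$ to the model of Ref. 4, with repulsive impurities, and
consider
\begin{equation}
H=W+\sum_{\zeta}\omega_\zeta\, n(f_\zeta),
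\end{equation}
where $n(f_\zeta)$ is the electron density at the impurity $\zeta$. Let $\kappa$ be the number
of flux quanta per impurity. For all large $\kappa$ we show that the liquid with a quasi-hole
on each impurity has Hall conductance $\frac13$, although its filling factor is
$\frac13(1-\kappa^{-1})$. Its gap is at least a constant times the one-particle gap (cut off at
one), and for separated impurities it is incompressible. As far as we know, this is the first
proof that an interacting continuum Hamiltonian has a gapped ground state with a fractional
Hall conductance different from its filling factor. The plateau is obtained at fixed chemical
potential. At fixed particle number we obtain it only in a limit of very broadly distributed
strengths.

Perturbation theory in the potential is not available, since the impurities are strong and
change the density. We first show that a bounded cluster of impurities can be removed by a
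similarity transformation of Fock space, with a condition number independent of the volume, at
the price of a small change in the interaction. The clusters are then combined by squaring the
Hamiltonian, in the manner of Knabe$^{14}$. This works because annihilation operators preserve
the kernel of $W$. It also uses the Hastings--Koma clustering argument$^{15}$ and a propagation
bound of the type proved in Ref. 16. Incompressibility comes from an induction on the particle
number, related to that of Ref. 17, and from a dissipative evolution which removes energy at a
bounded cost in particles. Finally the conductance is computed from a screening sum rule. The
derivation of such rules from clustering is classical in plasma theory$^{18}$. The version
given here holds in an inhomogeneous finite system, with exponentially small error. Lemma 4.1
for a single point and Lemma 5.1 may have counterparts in the proof in Ref. 13, of which we know
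only the statement, and no priority is claimed for them.

Section II defines the model and the conductance. Section III contains the main theorem, the
plateau, and the result of Ref. 11 on which they depend. The gap is proved in Section IV and
incompressibility in Section V. The conductance is computed in Section VI.

\section{Definition of the Hamiltonian and the Hall Conductance}

Let $S$ be the round sphere of integer area $Q$ and radius $\varrho=(Q/4\pi)^{1/2}$, with one
flux quantum per unit area. We write $d(x,y)$ for geodesic distance and $dx$ for area. Given a
pole, let $z$ be the stereographic coordinate, so that $|z|=\tan(d/2\varrho)$ at distance $d$
from the pole. The lowest Landau level $\cH_Q$ is the space of polynomials of degree at most
$Q$, with
$$ \|F\|^2=\frac{Q+1}{Q}\int_S|F(z)|^2(1+|z|^2)^{-Q}dx . $$
It carries the spin $Q/2$ representation of $SU(2)$, and $e_i=\binom Qi^{1/2}z^i$ is an
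orthonormal basis. Let $f_x$, $f'_x$ be the vectors $e_0$, $e_1$ for the pole $x$. Their phases
will not matter. With $d=d(x,y)$,
\begin{equation}\label{overlap}
|\la f_x,f_y\ra|=\cos^Q(d/2\varrho)\le e^{-\pi d^2/2},\qquad
|\la f'_x,f_y\ra|\le \sqrt\pi\, d\,e^{-\pi d^2/4},
\end{equation}
and by Schur's lemma
\begin{equation}\label{res}
\int |f_x\ra\la f_x|\,dx=\int |f'_x\ra\la f'_x|\,dx=\frac{Q}{Q+1}.
\end{equation}

Let $\cF_Q$ be the fermionic Fock space over $\cH_Q$, with annihilation operators $a(u)$ and
number operator $\cN$. Put $a_i=a(e_i)$ and $n(u)=a(u)^*a(u)$, and recall that
$\|a(u)\|=\|u\|$. The multiplicative and additive second quantizations of $T$ are $\Gamma(T)$
and $d\Gamma(T)$.

The interaction $W$ is the sum, over unordered pairs of particles, of the projection onto pair
spin $Q-1$. The Wronskian $\Wr(F,G)=FG'-F'G$ maps $\wedge^2\cH_Q$ equivariantly onto
$\cH_{2Q-2}$, and $Q^{-1/2}\Wr(e_i,e_j)=\beta_{ij}e_{i+j-1}$, where
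\begin{equation}\label{beta}
\beta_{ij}=(j-i)\left[\frac{\binom Qi\binom Qj}{Q\binom{2Q-2}{i+j-1}}\right]^{1/2},\qquad
\sum_{i+j=s}\beta_{ij}^2=2\quad(1\le s\le 2Q-1).
\end{equation}
Hence, with $B_s=\frac12\sum_{i+j=s}\beta_{ij}a_ja_i$,
\begin{equation}\label{W}
W=\sum_sB_s^*B_s=\frac{2Q-1}{Q}\int n(f_x)n(f'_x)\,dx .
\end{equation}
The second equality is Schur's lemma for the irreducible multiplet $(B_s)$. We also write
$W=\bB^*\bB$, where
\begin{equation}\label{col}
\bB\Phi=\sum_s e_{s-1}\otimes B_s\Phi=Q^{-1/2}\sum_{i<j}\Wr(e_i,e_j)\otimes a_ja_i\Phi .
\end{equation}

\stat{Lemma 2.1}{\sl For every orthogonal projection $v$ on $\cH_Q$,}
$$ \sum_s\|[d\Gamma(v),B_s]\Phi\|^2\le 8\la\Phi,d\Gamma(v)\Phi\ra . $$
\pf As in (\ref{W}), the sum is at most
$$ 2\int\|[d\Gamma(v),a(f'_x)a(f_x)]\Phi\|^2dx\le
4\int\left(\|a(vf_x)\Phi\|^2+\|a(vf'_x)\Phi\|^2\right)dx . $$
Now use (\ref{res}).\qed

Let $D\subset S$ be a set of $M$ impurities with strengths $\omega_\zeta>0$. The one-particle
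operator of Ref. 4, transferred to the sphere, and our Hamiltonian are
\begin{equation}
h=\sum_{\zeta\in D}\omega_\zeta|f_\zeta\ra\la f_\zeta|,\qquad H=W+d\Gamma(h).
\end{equation}
We write $\gap(A)$ for the smallest non-zero eigenvalue of $A\ge0$, and put
$\lambda=\min(1,\gap(h))$.

\medskip\noindent{\bf Definition.} {\it A finite set $D\subset S$, possibly with
multiplicities, is $(k,R)$-sparse if every closed disc of radius $R$ contains at most $k$ of
its points, counted with multiplicity.}
\medskip

For the random model, divide $S$ into $M=6n^2$ cells by projecting a subdivided cube radially,
and put one impurity in each cell. Positions and strengths may have any joint distribution. The
flux per cell $\kappa=Q/M$ is proportional to the magnetic field. A disc of radius
$c\sqrt\kappa$ meets at most four cells, so for given $R$ every configuration is $(4,R)$-sparse
when $\kappa$ is large. We say that there are {\sl corridors} if the impurities stay a fixed
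fraction of the cell size away from the cell boundaries. Every configuration is then
$(1,R)$-sparse for large $\kappa$.

We define the Hall conductance by flux insertion$^{19}$. Change the flux density from $1$ to
$1+tb$, where $b$ is smooth and $\int b=0$, and let $\Delta\phi=4\pi b$. The lowest Landau
level, that is the kernel of the Pauli operator, consists of the same polynomials with the
additional weight $e^{-t\phi}$ in the norm$^{20}$. Accordingly the factor
$\prod_ie^{-t\phi(x_i)}$ is inserted in the integrals over configurations which give the norm
and the energy of a many-particle state. For the energy these integrals run over $x_1=x_2$ and
over $x_1=\zeta$. A polynomial of zero energy therefore keeps zero energy.

Let $\dot\rho$ be the derivative at $t=0$ of the ground state density. If $t$ changes at a slow
rate $\dot t$, the electromotive force around a region $\Omega$ is $\dot t\int_\Omega b$ and the
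current into $\Omega$ is $\dot t\int_\Omega\dot\rho$. When $b$ vanishes near $\partial\Omega$,
the ratio of the current to the electromotive force is the Hall conductance in units of
$e^2/h$.

\section{The Spectrum of $H$.}

We begin with the kernel. Let $D$ have $M\le Q$ points, with multiplicities allowed. Choose a
pole whose antipode is not in $D$, and let $p$ be the monic polynomial with zeros $D$. Let
$\Pi_D$ be the projection onto the orthogonal complement of $p\cH_{Q-M}$ in $\cH_Q$. For
distinct points its range is spanned by the $f_\zeta$. Put
$$ \cN_D=d\Gamma(\Pi_D),\qquad \cZ=\ker W,\qquad \cZ_D=\cZ\cap\ker\cN_D . $$
In particular $\ker H=\cZ_D$, whatever the strengths.

\stat{Lemma 3.1}{\sl For $n\ge1$ the $n$-particle part of $\cZ_D$ consists of the products of
\begin{equation}\label{laughlin}
\prod_{i=1}^np(z_i)\prod_{i<j}(z_i-z_j)^3
\end{equation}
with symmetric polynomials of degree at most $Q-M-3(n-1)$ in each variable. In particular
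$\dim\cZ_D$ depends only on $Q-M$.}
\pf By (\ref{col}), an antisymmetric polynomial is in $\cZ$ if and only if its derivative in
$z_1$ vanishes on $z_1=z_2$. By antisymmetry this means that it is divisible by every
$(z_i-z_j)^3$. It is in $\ker\cN_D$ if and only if it is divisible by every $p(z_i)$.\qed

Thus if
\begin{equation}\label{flux}
Q=3(N-1)+M ,
\end{equation}
there is no zero-energy state with more than $N$ particles, and there is exactly one with $N$
particles. We denote it by $\Psi_D$, normalized, and its correlation functions by
$\rho_D(x_1,\dots,x_n)$. We can now state the main theorem.

\stat{Theorem 3.2}{\sl For every $k$ there exist $R$, $Q_0$, $C$ and $c>0$ such that the
following holds for all $Q\ge Q_0$, all $(k,R)$-sparse sets $D$ and all positive strengths. In
(b), (c) and (d) we assume (\ref{flux}).

(a) The spectrum of $H$ on $\cF_Q$ is contained in $\{0\}\cup[c\lambda,\infty)$.

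(b) If $k=1$, then $\lambda\ge\min(1,\frac12\min_\zeta\omega_\zeta)$ and
$H\ge c\lambda(\cN-N)$. For $0<\mu\le c\lambda/2$, $\Psi_D$ is the unique ground state of
$H-\mu\cN$ on $\cF_Q$, and the gap above it is at least $\mu$.

(c) For sets $X$, $Y$ of at most $n$ points,
$|\rho_D(X,Y)-\rho_D(X)\rho_D(Y)|\le C_{k,n}\,e^{-c\,d(X,Y)}$.

(d) The Hall conductance of $\Psi_D$ is $1/3$: if $b$ vanishes within distance $L\le\sqrt Q$ of
the boundary of a region $\Omega$, then}
\begin{equation}\label{hall}
\left|\int_\Omega\dot\rho-\frac13\int_\Omega b\,\right|\le Ce^{-cL}\int_S|b| .
\end{equation}

The constants in (c) and (d) do not involve $\lambda$. This matters when the strengths can be
arbitrarily small, as in Ref. 4. Indeed $H\le\omega_\zeta$ on $\cZ_{D\setminus\{\zeta\}}$, so
the gap then closes in the infinite volume limit, while the conductance remains quantized.

\stat{Corollary 3.3}{\sl Consider the random model, with $\kappa$ and $Q$ sufficiently large.

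(i) Suppose that there are corridors, that $\omega_\zeta\ge\omega_0>0$ and that $Q$ is
divisible by $3$. There is $\mu_0>0$, independent of $Q$, $\kappa$ and the configuration, such
that for $0<\mu\le\mu_0$ the operator $H-\mu\cN$ has a unique ground state, with gap at least
$\mu$. This state satisfies (\ref{hall}) and has filling factor
$$ \frac NQ=\frac13\Bigl(1-\frac1\kappa\Bigr)+\frac1Q . $$

(ii) Let $\omega_\zeta=\varepsilon^{\xi_\zeta}$, where the $\xi_\zeta>0$ are distinct. Fix $Q$
and any $N$ with $Q-M\le3(N-1)\le Q$. For small $\varepsilon$ the $N$-particle ground state of
$H$ is unique. Its response $\dot\rho$ has a limit as $\varepsilon\to0$, which satisfies
(\ref{hall}).}
\medskip

Part (i) is immediate from the theorem, and part (ii) is proved at the end of Section VI. In
(ii) a single sample at a single field has conductance $1/3$ over a whole interval of fillings,
but $\varepsilon\to0$ is taken before the infinite volume limit. We do not prove this for a
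fixed distribution of strengths, which would require a localization theory for the quasi-holes.
Nor do we treat attractive impurities.

The one substantial result which we use without proof is the following. At present it is
available as a preprint, and its proof uses a computer certificate. The constant has been
improved$^{12}$, but any positive value would serve here.

\stat{Theorem 3.4 {\rm (Ref. 11)}}{\sl For all sufficiently large $Q$, $W^2\ge\frac1{25}W$ on
the whole of $\cF_Q$.}
\medskip

From now on $Q$ is large. The constants $c,C>0$ may change from line to line and never depend on
$Q$. We close this section with two lemmas which allow us to deform $W$.

\stat{Lemma 3.5}{\sl Let $W'=\sum_sB_s'^*B'_s$, where $\sum_s\|B'_s-B_s\|^2\le\frac1{100}$ and
$\dim\ker W'=\dim\cZ$. Then $\gap(W')\ge\frac1{100}$.}
\pf The column operator $\bB'=(B'_s)$ satisfies $\|\bB'-\bB\|\le\frac1{10}$. The ordered
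singular values of $\bB'$ and $\bB$ therefore differ by at most $\frac1{10}$. The same number of
them vanish, and the remaining ones of $\bB$ are at least $\frac15$.\qed

\stat{Lemma 3.6}{\sl For $i+j=s$ put $w_{ij}=1+|i-j|/\sqrt s$. Then for every $r\ge0$
\begin{equation}\label{mom}
\sum_{i+j=s}\beta_{ij}^2w_{ij}^r\le C_r,\qquad \sum_{i+j=s}|\beta_{ij}|w_{ij}^r\le C_rs^{1/4}.
\end{equation}
Let $m\ge1$, $\nu\in\{0,2\}$ and $A\ge1$. Suppose that $g$ has a Lipschitz derivative on
$[0,\infty)$ and
$$ (t+m)|g'(t)|+(t+m)^2|g''(t)|\le A(1+t/m)^{-\nu}. $$
Then, with $C$ depending only on $A$,}
\begin{gather}
e^{|g(i)+g(j)-2g(s/2)|}-1\le \frac{Cw_{ij}^C}{(s+m)(1+s/m)^{\nu}},\label{g2}\\
e^{|g(i)-g(s/2)|}-1\le \frac{Cw_{ij}^C}{(s+m)^{1/2}},\qquad
\frac1{i+m}\le\frac{Cw_{ij}^2}{s+m}.\label{g1}
\end{gather}
\pf By (\ref{beta}), $\frac12\beta_{ij}^2$ is the hypergeometric probability
$\binom Qi\binom Qj/\binom{2Q}s$ multiplied by $(i-j)^2$ and divided by the variance
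$s(2Q-s)/(2Q-1)$ of $i-j$. With $s'=\min(s,2Q-s)$ this variance is at least $s'/2$. By
Hoeffding's inequality for sampling without replacement$^{21}$, the probability that
$|i-j|\ge t$ is at most $2e^{-t^2/2s'}$. This gives the first bound in (\ref{mom}). The second
follows by the Schwarz inequality, since $\sum_{i+j=s}w_{ij}^{-2}\le C\sqrt s$.

If $|i-j|\le s/2$, then $t+m\ge(s+m)/4$ for all $t$ between $i$ and $j$. The exponents in
(\ref{g2}) and (\ref{g1}) are then at most $C(i-j)^2(s+m)^{-2}(1+s/m)^{-\nu}$ and
$C|i-j|/(s+m)$ respectively. Both are bounded, and the claims follow. If $|i-j|>s/2$, then
$s\le4w_{ij}^2$. Both exponents are at most $2A\log(1+s/m)$, so the corresponding left sides are
at most $Cw_{ij}^C/m$. The claims now follow from $1/m=(1+s/m)/(s+m)$ and
$1+s/m\le5w_{ij}^2$.\qed

\section{Proof of Theorem 3.2 part (a).}

We first treat a single cluster. The bound has to be uniform as impurities merge, so
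multiplicities are allowed throughout this section.

\stat{Lemma 4.1}{\sl For all $k$ and $r$ there is $\gamma(k,r)>0$ such that, for large $Q$ and
every $D$ with at most $k$ points and diameter at most $r$,}
$$ \la\Psi,\cN_D\Psi\ra\ge\gamma(k,r)\dist(\Psi,\cZ_D)^2,\qquad\Psi\in\cZ . $$
\pf Here $c,C$ depend only on $k$ and $r$, while $c_m,C_m$ also depend on a large integer $m$,
fixed below. Put $n=|D|$ and $q=Q-n$.

Let $z_\zeta$ be the coordinate of $\zeta$, and choose the pole so as to minimize
$\sum_{\zeta\in D}\log(1+|z_\zeta|^2)$. Stationarity gives $\sum z_\zeta=0$, and comparison with
a pole in $D$ gives $|z_\zeta|^2\le C/Q$. Hence
$$ p(z)=z^n+\sum_{l=2}^n\alpha_lz^{n-l},\qquad|\alpha_l|\le CQ^{-l/2}. $$
We claim that
\begin{equation}\label{lower}
\|pF\|\ge c\|z^nF\|\ \hbox{ in }\cH_Q,\qquad\|p^2G\|\ge c\|z^{2n}G\|\ \hbox{ in }\cH_{2Q-2}.
\end{equation}
Indeed $|p|\ge|z/2|^n$ on the region $|z|\ge2\max|z_\zeta|$. The monomials are orthogonal on this
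region, and the fraction of the squared norm which it carries is smallest for $e_0$. In both
spaces that fraction is at least $(1+C/Q)^{-2Q}\ge c$.

Our aim is to correct multiplication by $p$ so that it becomes an isometry up to a trace class
error. Let $g(t)=\frac12\sum_{l=1}^n\log(t+l)$ for $t\ge m$, and continue $g$ along its tangent
for $t<m$. Lemma 3.6 applies with $\nu=0$ and $A=3k$. Define $J$ on $\cH_q$ by
$Je_i=(Q!/q!)^{1/2}e^{-g(i)}e_i$. As a map from $\cH_q$ to $\cH_Q$,
\begin{equation}\label{shift}
z^ne_i=\left(\frac{q!\,(i+n)!}{Q!\;i!}\right)^{1/2}e_{i+n}.
\end{equation}
Therefore $z^nJe_i=t_ie_{i+n}$, where $c_m\le t_i\le1$ and $t_i=1$ for $i\ge m$. Also
$\binom Q{i+n}/\binom Q{i+n-l}\le(Q/(i+1))^l$, so $T_0=pJ$ satisfies
$$ T_0e_i=t_i\Bigl(e_{i+n}+\sum_{l=2}^n\alpha_{il}\,e_{i+n-l}\Bigr),\qquad
|\alpha_{il}|\le \frac C{i+1}. $$
Let $X=T_0^*T_0-1$, and let $X_1$ be its compression to the span of the $e_i$ with $i\ge m$.
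These are band matrices, with $\|X\|\le C$, $\|X_1e_i\|\le C/(i+m)$ and $\|X_1\|\le C/m$. Put
$$ J_1=1-\tfrac12X_1,\qquad T=pJJ_1 . $$
For large $m$, $T$ maps $\cH_q$ bijectively onto $p\cH_q$, and $T^*T\ge c_m$ by (\ref{lower}).
Moreover
$$ T^*T-1=-\tfrac34X_1^2+\tfrac14X_1^3+J_1(X-X_1)J_1 . $$
The Hilbert--Schmidt norm of $X_1$ is bounded and $X-X_1$ has rank at most $2m$, so the right
side has trace norm at most $C_m$. The singular values of $\Gamma(T)$ are products of singular
values of $T$ with distinct indices. Hence $\Gamma(T)$ maps $\cF_q$ onto $\ker\cN_D$, and
\begin{equation}\label{cond}
c_m\|\Phi\|\le\|\Gamma(T)\Phi\|\le C_m\|\Phi\| .
\end{equation}

Next we see what $\Gamma(T)$ does to the interaction. Since $\Wr(pF,pG)=p^2\Wr(F,G)$,
(\ref{col}) gives
\begin{equation}\label{inter}
\bB\,\Gamma(T)=(T_2\otimes\Gamma(T))\,\bB' .
\end{equation}
Here $T_2:\cH_{2q-2}\to\cH_{2Q-2}$ and the components of $\bB'$ are given by
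\begin{align*}
T_2e_{s-1}&=(q/Q)^{1/2}\,(Q!/q!)\,e^{-2g(s/2)}\,p^2e_{s-1},\\
B'_s&=\tfrac12\sum_{i+j=s}\beta_{ij}\,e^{2g(s/2)-g(i)-g(j)}a(J_1e_j)a(J_1e_i),
\end{align*}
with the $\beta_{ij}$ of flux $q$. By the analogue of (\ref{shift}), the vectors
$z^{2n}e_{s-1}$ are orthogonal and have norms at least $(s/2Q)^n$. Also $Q!/q!\ge q^n$ and
$e^{2g(s/2)}\le(s+m+n)^n$. With (\ref{lower}) this gives $\|T_2G\|\ge c_m\|G\|$.

By Lemma 3.6, the $B'_s$ differ from the operators $B_s$ of flux $q$ by at most
$Cs^{1/4}/(s+m)$ in norm. The sum of the squares of these bounds is at most $Cm^{-1/2}$, and we
now fix $m$ so that this is less than $\frac1{100}$. By (\ref{inter}),
$\Gamma(T)\ker\bB'=\cZ_D$. By Lemma 3.1 this space has the dimension of $\ker W$ at flux $q$.
Thus Lemma 3.5 applies to $\bB'$, and (\ref{cond}) and (\ref{inter}) give
\begin{equation}\label{hard}
\dist(\Phi,\cZ_D)\le C\|\bB\Phi\|,\qquad\Phi\in\ker\cN_D .
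\end{equation}

Finally let $\Psi\in\cZ$ and let $u_1,\dots,u_n$ be an orthonormal basis of $\Ran\Pi_D$. Put
$\Phi=\prod_l(1-n(u_l))\Psi$. Then $\Phi\in\ker\cN_D$ and
$\|\Psi-\Phi\|^2\le\la\Psi,\cN_D\Psi\ra$. Lemma 2.1 gives
$\|\bB(1-n(u_l))\Xi\|\le\|\bB\Xi\|+3\|a(u_l)\Xi\|$ for every $\Xi$. Applying this $n$ times, we
get $\|\bB\Phi\|\le3\sum_l\|a(u_l)\Psi\|$. The lemma now follows from (\ref{hard}).\qed

The next two lemmas show that distant clusters are almost independent.

\stat{Lemma 4.2}{\sl If $D$ has at most $k$ points and $u\in\Ran\Pi_D$ is a unit vector, then
$|\la u,f_y\ra|\le C_ke^{-2d(y,D)}$ for all $y\in S$.}
\pf Take the pole at $y$, so that $f_y=1$. By continuity we may assume that its antipode is not
in $D$. We may also assume that $d=d(y,D)$ is so large that $l=\lceil2d\rceil$ satisfies
$kl\le e^{-2}d^2$. Since $d^2\le Q$, the polynomial $F=\prod_{\zeta\in D}(1-(z/z_\zeta)^l)$ is in
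$\cH_Q$, and it is orthogonal to $u$. Now $|z_\zeta|\ge d/\sqrt Q$ and
$\|z^j\|\le(j/Q)^{j/2}$. Each non-constant term in the expansion of $F$ has a degree $j$ between
$l$ and $kl$, and hence norm at most $(j/d^2)^{j/2}\le e^{-l}$. Therefore
$|\la u,f_y\ra|\le\|1-F\|\le2^ke^{-2d}$.\qed

\noindent{\bf Definition.} {\it Fix a constant $C_0$. A unit vector $u$ is attached to $x$ if
$|\la u,f_y\ra|\le C_0e^{-2d(x,y)}$ for all $y$. A monomial is attached to a set $X$ if it is a
product of operators $a(u)$ and $a(u)^*$, with each $u$ attached to a point of $X$.}
\medskip

By (\ref{overlap}) we can take $C_0$ so large that $f_x$ and $f'_x$ are attached to $x$.

\stat{Lemma 4.3}{\sl Let $\tilde H=W+\sum_ln(u_l)$, where $u_l$ is attached to $x_l$ and each
unit disc contains at most $C_0$ of the $x_l$. Suppose that $\gap(\tilde H)\ge\gamma$, and let
$P$ be the projection onto $\ker\tilde H$. If $O$, $O'$ are monomials of the same parity
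attached to $X$, $X'$, then
$$ \|PO(1-P)O'P\|\le Ce^{-c\,d(X,X')}. $$
Here $c$ depends only on $C_0$ and $\gamma$, and $C$ also on the degrees of $O$ and $O'$.}
\pf Write $O(t)=e^{it\tilde H}Oe^{-it\tilde H}$, and let $a^\#$ stand for $a$ or $a^*$. Fix $y$,
and let $F(x,t)$ be the largest norm of an anticommutator $\{a^\#(f_x)(t),a^\#(f_y)\}$. We have
$[n(u),a(f)]=-\la f,u\ra a(u)$. By (\ref{W}), $[\tilde H,a^\#(f_x)]$ is therefore a sum and an
integral, over points $x'$, of monomials of degree one or three attached to $x'$, with
coefficients $O(e^{-2d(x,x')})$. The Leibniz rule and (\ref{res}) give
$$ F(x,t)\le e^{-\pi d(x,y)^2/2}
+C\left|\int_0^tdt'\int dx'\,e^{-\frac32d(x,x')}F(x',t')\right| . $$
Gronwall's inequality for $\sup_xe^{d(x,y)}F(x,t)$ yields $F(x,t)\le Ce^{C|t|-d(x,y)}$.

Put $d=d(X,X')$, which we may take to be at least one. For unit vectors $\Phi,\Phi'\in\Ran P$
let
$$ \varphi(t)=\la\Phi,(OO'(t)\mp O'(t)O)\Phi'\ra=\int e^{itE}\nu(dE), $$
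with the upper sign for even monomials. By (\ref{res}) and the Leibniz rule again,
$|\varphi(t)|\le Ce^{C|t|-d}$. Also $|\varphi'|\le C$, because $\|[\tilde H,O']\|\le C$. The
complex measure $\nu$ has variation at most $2$ and is carried by
$(-\infty,-\gamma]\cup\{0\}\cup[\gamma,\infty)$. Call the three masses $\nu_-,\nu_0,\nu_+$. The
quantity to be bounded is $\nu_+=\la\Phi,O(1-P)O'\Phi'\ra$. We have
$\nu_-+\nu_0+\nu_+=\varphi(0)$ and
\begin{align*}
\frac1{\sqrt{\pi d}}\int\varphi(t)e^{-t^2/d}dt&=\int e^{-E^2d/4}\nu(dE)
=\nu_0+O(e^{-\gamma^2d/4}),\\
\frac1{\pi i}\int_0^\infty\frac{\varphi(t)-\varphi(-t)}te^{-t^2/d}dt
&=\int{\rm erf}(E\sqrt d/2)\,\nu(dE)=\nu_+-\nu_-+O(e^{-\gamma^2d/4}).
\end{align*}
For $|t|\le cd$ we have $|\varphi(t)|\le Ce^{-d/2}$, and hence also
$|\varphi(t)-\varphi(-t)|\le C|t|^{1/2}e^{-d/4}$. For larger $|t|$ we use $|\varphi|\le2$ and the
Gaussian factor. Both left sides are thus $O(e^{-cd})$, and so is $\nu_+$.\qed

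\stat{Lemma 4.4}{\sl For every $k$ there are $R_k\ge1$ and $c>0$ such that every
$(k,R_k)$-sparse $D$ can be divided into clusters $\cC$, each with at most $k$ points and
diameter at most $R_k$, with the following properties.

(i) $\frac12\Pi_D\le\sum_\cC\Pi_\cC\le2\Pi_D$.

(ii) $\tilde H_D=W+\sum_\cC\cN_\cC$ has kernel $\cZ_D$, and $\gap(\tilde H_D)\ge c$.

(iii) If $k=1$ and (\ref{flux}) holds, then $\la\Psi,\cN_D\Psi\ra\ge c\la\Psi,(\cN-N)\Psi\ra$ for
all $\Psi\in\cZ$.}
\pf Let $P$ be the projection onto $\cZ$. Consider first any division of a $(k,1)$-sparse $D$
into clusters with at most $k$ points and disjoint supports. Choose an orthonormal basis of each
$\Ran\Pi_\cC$, and let $u,v$ run over all these vectors. We write $u\in\cC$ to indicate the
cluster of $u$, and $u\not\sim v$ if the clusters of $u$ and $v$ differ. Put
$$ \epsilon_{uv}=\epsilon_{vu}=|\la u,v\ra|+\|Pa(u)(1-P)a(v)^*P\| . $$
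Theorem 3.4 and Lemma 4.3 give $\|Pa(f_x)(1-P)a(f_y)^*P\|\le Ce^{-cd(x,y)}$. By (\ref{res}) and
Lemma 4.2, $\epsilon_{uv}$ decays exponentially in the distance between the two clusters, with
constants depending only on $k$. Hence there is $C_1=C_1(k)\ge1$ such that
\begin{equation}\label{eps}
\sum_{v\not\sim u}\epsilon_{uv}\le \frac{C_1}{d(\cC,D\setminus\cC)},\qquad u\in\cC .
\end{equation}

We now choose the clusters. Put $r_1=0$, $\gamma_0=1$ and, for $1\le n\le k$,
$$ \gamma_n=\min(\gamma_{n-1},\gamma(k,r_n)),\qquad r_{n+1}=2r_n+2C_1/\gamma_n . $$
Take $R_k\ge r_{k+1}$, and so large that sparseness implies $M\le Q/2$. Start from single
points. Whenever a cluster of $n$ points is closer than $2C_1/\gamma_n$ to another cluster, merge
the two. By induction, every cluster has $n\le k$ points and diameter at most $r_n$. Indeed,
merging clusters of $n$ and $n'$ points gives diameter at most $r_{\max(n,n')+1}\le R_k$, and
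sparseness then forces $n+n'\le k$. When the process stops, the sum in (\ref{eps}) is at most
$\frac12\gamma_{|\cC|}$.

In particular the Gram matrix of the vectors $u$ is within $\frac12$ of the identity. These
vectors span $\Ran\Pi_D$, which proves (i) and shows that $\ker\tilde H_D=\cZ_D$.

Annihilation operators commute with the $B_s$ and so preserve $\cZ$. Their restrictions $A_u$ to
$\cZ$ therefore anticommute exactly, while
$$ \{A_u,A_v^*\}=\la u,v\ra P-Pa(u)(1-P)a(v)^*P $$
has norm at most $\epsilon_{uv}$. Let $Y_\cC=\sum_{u\in\cC}A_u^*A_u$ and $Y=\sum_\cC Y_\cC$.
Lemma 4.1 says that $Y_\cC^2\ge\gamma_{|\cC|}Y_\cC$. For the cross terms we use
$$ A_u^*A_uA_v^*A_v=A_u^*\{A_u,A_v^*\}A_v+A_u^*A_v^*A_vA_u . $$
By the Schwarz inequality, the sum of the first terms over $u\not\sim v$ is at least
$-\frac12\sum_\cC\gamma_{|\cC|}Y_\cC$. Hence
\begin{equation}\label{square}
Y^2\ge\tfrac12\gamma_kY+\sum_{u\not\sim v}A_u^*A_v^*A_vA_u\ge\tfrac12\gamma_kY .
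\end{equation}
For any $\Psi\in\cF_Q$ it follows that
$$ \dist(\Psi,\cZ_D)^2\le\|(1-P)\Psi\|^2+\frac2{\gamma_k}\sum_u\|a(u)P\Psi\|^2 . $$
Now $a(u)P=Pa(u)-Pa(u)(1-P)$. The squared norm of the column operator $(Pa(u)(1-P))_u$ is the
norm of the operator matrix $(Pa(u)(1-P)a(v)^*P)_{u,v}$, which is at most $k+1$ by Schur's test.
Therefore
$$ \sum_u\|a(u)P\Psi\|^2\le2\sum_\cC\la\Psi,\cN_\cC\Psi\ra+2(k+1)\|(1-P)\Psi\|^2 . $$
Since $\|(1-P)\Psi\|^2\le25\la\Psi,W\Psi\ra$, this proves (ii).

If $k=1$, the clusters are single points. As $A_u^2=0$, (\ref{square}) becomes
$\sum_uA_u^*YA_u\le Y^2-\frac12\gamma_1Y$. Let $E_n$ be the lowest eigenvalue of $Y$ on the
$n$-particle part of $\cZ$, when that part is non-zero. Taking the expectation in a
corresponding eigenvector gives $E_{n-1}E_n\le E_n^2-\frac12\gamma_1E_n$. For $n>N$ we have
$E_n>0$ by Lemma 3.1, so $E_n\ge E_{n-1}+\frac12\gamma_1$. Together with (i), this proves
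(iii).\qed

Since $h\ge\lambda\Pi_D$, we have $H\ge\lambda(W+\cN_D)\ge\frac12\lambda\tilde H_D$. These
operators have the same kernel, and part (a) follows.

\section{Proof of Theorem 3.2 part (b).}

A gap shows that one particle in excess costs a fixed energy. We need $j$ particles in excess to
cost an energy proportional to $j$. On $\cZ$ this is Lemma 4.4 (iii). To reach other states we
construct an evolution which drives them into $\cZ$. Each time it finds an interacting pair, it
removes the pair and gently empties a large disc around it.

Recall$^{22}$ that if ${\cal J}$ is completely positive, then
$\cL(O)={\cal J}(O)-\frac12\{{\cal J}(1),O\}$ generates a semigroup of unital positive maps. We
call such an $\cL$ a Lindblad generator.

\stat{Lemma 5.1}{\sl There is a Lindblad generator $\cL$ on the operators on $\cF_Q$ such that
$$ \cL(W)\le-\tfrac1{200}W,\qquad\cL(\cN)\ge-CW , $$
and, for every orthogonal projection $v$ on $\cH_Q$ and every state $\la\,\cdot\,\ra$,}
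$$ \la\cL(d\Gamma(v))\ra\le C\la W\ra+3\la W\ra^{1/2}\la d\Gamma(v)\ra^{1/2}. $$
\pf For numbers $t_i\in[0,1]$, let $\cE_t$ be the map which multiplies each factor $a_i$ or
$a_i^*$ of a normally ordered monomial by $t_i$. It is unital and completely positive, being
the compression by $\Gamma(I)$ for the isometry $Ie_i=t_ie_i\oplus(1-t_i^2)^{1/2}e_i$.

Put $\delta=1/2000$ and $I_r=\int_0^\infty(1+y^l)^{-r}dy$. Fix an integer $l\ge2$ so large that
$1-\delta<I_6/I_4<1$. Then fix $l'$ so large that
\begin{equation}\label{lprime}
1-\exp\left(-4l'(1+y)^{-2}\right)\ge(1-\delta)(1+y^l)^{-4},\qquad y\ge0 .
\end{equation}
Below, $m$ is chosen large and then $Q$ is taken large compared with $m$.

{\sl Step 1: a local form of the gap.} Let $W'=\sum_sB_s'^*B'_s$ be formed as in (\ref{W}) from
any real antisymmetric coefficients $\beta'_{ij}$. Normal ordering gives
\begin{equation}\label{normal}
W'^2=\sum_sB_s'^*W'B'_s+\sum_s\nu_sB_s'^*B'_s
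-\sum_{i,s,s'}\beta'_{i,s-i}\beta'_{i,s'-i}\,B_s'^*a_{s'-i}^*a_{s-i}B'_{s'},
\end{equation}
where $\nu_s=\frac12\sum_{i+j=s}\beta_{ij}'^2$. Put
$$ X_i=[a_i,W]=\sum_s\beta_{i,s-i}\,a_{s-i}^*B_s,\qquad{\bf X}=\sum_iX_i^*X_i . $$
For $\beta'=\beta$, the relation $a^*_{s'-i}a_{s-i}=\delta_{ss'}-a_{s-i}a^*_{s'-i}$ turns
(\ref{normal}) into
\begin{equation}\label{W2}
W^2=\sum_sB_s^*WB_s+{\bf X}-W .
\end{equation}

Now let $g(t)=\log(1+(t/m)^l)$, to which Lemma 3.6 applies with $\nu=0$. Put
$$ t_i=e^{-g(i)},\qquad\tau_s=e^{-2g(s/2)},\qquad
\beta'_{ij}=\beta_{ij}\,\frac{\tau_{i+j}}{t_it_j}. $$
Then $\sum_s\|B'_s-B_s\|^2\le Cm^{-1/2}$. Also $B'_s\Gamma(t)=\tau_s\Gamma(t)B_s$ for the diagonal
operator $t=(t_i)$, so $\dim\ker W'=\dim\cZ$. By Lemma 3.5, $W'^2\ge\frac1{100}W'$.

We apply $\cE_t$ to this inequality, using (\ref{normal}). Each $B'_s$ is replaced by
$\tau_sB_s$. Anticommuting as before, we obtain
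\begin{equation}\label{pull}
Z+\sum_i\tilde X_i^*\tilde X_i\ge
\sum_s\Bigl(\sum_i\tilde\beta_{is}^2-(\nu_s-\tfrac1{100})\tau_s^2\Bigr)B_s^*B_s ,
\end{equation}
where
\begin{gather*}
W_\tau=\sum_s\tau_s^2B_s^*B_s,\qquad Z=\sum_s\tau_s^2B_s^*W_\tau B_s,\\
\tilde\beta_{is}=\beta_{i,s-i}\,\tau_s^2/t_i,\qquad
\tilde X_i=\sum_s\tilde\beta_{is}\,a^*_{s-i}B_s .
\end{gather*}
By (\ref{g1}), $\tau_s^2/t_i$ differs from each of $\tau_s^{3/2}$ and $t_i^3$ by at most
$C\tau_s^{3/2}w_{i,s-i}^C(s+m)^{-1/2}$. With (\ref{mom}) and (\ref{g2}) this gives
$$ \sum_i\tilde\beta_{is}^2=(2+O(m^{-1/2}))\,\tau_s^3,\qquad\nu_s=1+O(m^{-1}). $$
Moreover $\sum_{s\ge\max(i,1)}s^{-1/2}w_{i,s-i}^{-4}\le C$, as one sees by separating $s\le4i$
from $s>4i$. The Schwarz inequality with these weights, followed by (\ref{mom}), gives
$$ \sum_i\|(\tilde X_i-t_i^3X_i)\Phi\|^2\le C\sum_s\frac{s^{1/2}}{s+m}\,\tau_s^3\|B_s\Phi\|^2
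\le Cm^{-1/2}\la\Phi,W_\tau\Phi\ra . $$
For large $m$, (\ref{pull}) therefore implies
$$ Z+(1+\delta)\sum_it_i^6X_i^*X_i\ge
\sum_s\left(2\tau_s^3-(1-\tfrac1{100}+2\delta)\tau_s^2\right)B_s^*B_s . $$

We average this over rotations, writing $\overline O=\int UOU^*dU$ with Haar measure on $SU(2)$.
By Schur's lemma, $\overline{B_s^*B_s}=W/(2Q-1)$ and $\overline{X_i^*X_i}={\bf X}/(Q+1)$. Put
$\alpha=\sum_s\tau_s^2/(2Q-1)$, so that $\overline{W_\tau}=\alpha W$. As $m$ and $Q/m$ tend to
infinity, both $\sum_s\tau_s^3/\sum_s\tau_s^2$ and $\sum_it_i^6/(\alpha(Q+1))$ tend to
$I_6/I_4$. Hence
\begin{equation}\label{localgap}
\alpha^{-1}\overline Z+(1+\delta){\bf X}\ge\left(1+\tfrac1{100}-4\delta\right)W .
\end{equation}

{\sl Step 2: emptying a disc.} Let $g_1(t)=l'(1+t/m)^{-2}$, $\theta_i=e^{-g_1(i)}$ and
$\vartheta_s=e^{-2g_1(s/2)}$. By Lemma 3.6 with $\nu=2$,
$$ \cE_\theta(W)=\sum_s(\vartheta_sB_s+F_s)^*(\vartheta_sB_s+F_s),\qquad
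\|F_s\|\le C(s+m)^{-3/4}(1+s/m)^{-2}. $$
Put $\eta_s=\delta(1-\vartheta_s^2)$, so that $\eta_s\ge c(1+s/m)^{-2}$. The $s$th term is at
most $(\vartheta_s^2+\eta_s)B_s^*B_s+(1+\eta_s^{-1})\|F_s\|^2$, and the constants here sum to
$O(m^{-1/2})$. By (\ref{lprime}), $1-\vartheta_s^2\ge(1-\delta)\tau_s^2$. For large $m$ we
therefore have
\begin{equation}\label{erase}
\cE_\theta(W)\le W-(1-2\delta)W_\tau+\delta .
\end{equation}
We now fix $m$. For any orthogonal projection $v$,
\begin{equation}\label{cost}
\|\cE_\theta(d\Gamma(v))-d\Gamma(v)\|\le{\rm tr}\,|\theta v\theta-v|
\le2\sum_i(1-\theta_i)\le C .
\end{equation}

{\sl Step 3: the generator.} Let
$$ {\cal J}(O)=\alpha^{-1}\int U\Bigl(\sum_s\tau_s^2B_s^*\,\cE_\theta(U^*OU)\,B_s\Bigr)U^*\,dU . $$
This map is completely positive and ${\cal J}(1)=W$. Let $\cL$ be the corresponding generator.
If $\cE_\theta$ is replaced by the identity, then by Schur's lemma $\cL$ becomes
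$$ \cL_0(O)=\sum_sB_s^*OB_s-\tfrac12\{W,O\}
=\tfrac12\sum_s\left(B_s^*[O,B_s]+[B_s^*,O]B_s\right). $$
By (\ref{W2}), $\cL_0(W)=W-{\bf X}$. From (\ref{erase}) and (\ref{localgap}) we get
\begin{align*}
\cL(W)&\le(1+\delta)W-{\bf X}-(1-2\delta)\alpha^{-1}\overline Z\\
&\le\left(1+\delta-(1-2\delta)(1+\tfrac1{100}-4\delta)\right)W\le-\tfrac1{200}W .
\end{align*}
By (\ref{cost}), $\pm(\cL-\cL_0)(d\Gamma(v))\le CW$. The other two claims follow from
$\cL_0(\cN)=-2W$ and from Lemma 2.1.\qed

We can now prove part (b). Take any state $\la\,\cdot\,\ra_0$ and put
$\la O\ra_t=\la e^{t\cL}(O)\ra_0$ and $E=\la W\ra_0$. Lemma 5.1 gives
$$ \la W\ra_t\le Ee^{-t/200},\qquad\la\cN\ra_t\ge\la\cN\ra_0-CE . $$
It also shows that $y(t)=\la\cN_D\ra_t+E$ satisfies $y'\le C(Ey)^{1/2}e^{-t/400}$, so that
$y(t)\le Cy(0)$. A limit point of these states as $t\to\infty$ is supported in $\cZ$. Applying
Lemma 4.4 (iii) to it, we find
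$$ \la\cN\ra_0-CE-N\le C\la W+\cN_D\ra_0 . $$
Thus $H\ge\lambda(W+\cN_D)\ge c\lambda(\cN-N)$.

Let $0<\mu\le c\lambda/2$. The operator $H-\mu(\cN-N)$ is at least $\mu$ in every sector with
$\cN\ne N$. By part (a) it is also at least $\mu$ on the $N$-particle states orthogonal to
$\Psi_D$. Finally, the lower bound on $\lambda$ is Lemma 4.4 (i) with $k=1$.

\section{Proof of Theorem 3.2 parts (c) and (d).}

We again allow multiplicities, and we take $R=\max_{j\le k+6}R_j$. Lemma 4.4 then applies to $D$
and to $D$ with up to six points added. By Lemma 4.2 the vectors belonging to a cluster are
attached to any of its points, with $C_0=C_0(k)$. Lemma 4.3 therefore applies to $\tilde H_D$.

For $X=(x_1,\dots,x_n)$ we have $\rho_D(X)=(1+1/Q)^n\la\Psi_D,O_X\Psi_D\ra$, where
$$ O_X=a(f_{x_1})^*\cdots a(f_{x_n})^*a(f_{x_n})\cdots a(f_{x_1}). $$
By (\ref{overlap}), $O_{X,Y}-O_XO_Y$ is exponentially small in $d(X,Y)$. Since $O_Y$ conserves the
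particle number, the projection of $O_Y\Psi_D$ onto $\cZ_D$ is $\la\Psi_D,O_Y\Psi_D\ra\Psi_D$.
Part (c) now follows from Lemma 4.3.

For part (d) let $G(x,y)=2\log\sin(d(x,y)/2\varrho)$, so that
$$ \Delta_xG=4\pi(\delta_y-1/Q),\qquad|\nabla_xG|\le2/d(x,y). $$
By (\ref{laughlin}) and (\ref{flux}), the positions of the electrons have a probability density
proportional to
\begin{equation}\label{plasma}
\exp\Bigl(3\sum_{i<j}G(x_i,x_j)+\sum_i\sum_{\zeta\in D}G(x_i,\zeta)\Bigr).
\end{equation}
The covariance of the particle density is
$$ \Sigma_D(y,dy')=\rho_D(y)\delta_y(dy')+\left(\rho_D(y,y')-\rho_D(y)\rho_D(y')\right)dy' . $$
For each $y$ it has total mass zero, because the particle number is fixed. The measure
$dy\,\Sigma_D(y,dy')$ is symmetric.

Let $D^x$ be $D$ with the point $x$ added three times. It satisfies (\ref{flux}) with $N-1$
particles. In (\ref{plasma}) an electron held at $x$ acts exactly like these three impurities,
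and this is the source of the number $1/3$.

\stat{Lemma 6.1}{\sl If $Y$ consists of one or two points, then
$|\rho_{D^x}(Y)-\rho_D(Y)|\le Ce^{-cd(x,Y)}$ for all $x\in S$. Moreover}
\begin{equation}\label{diff}
|\Sigma_{D^x}-\Sigma_D|(y,dy')\le Ce^{-cd(x,y)}\left(\delta_y(dy')+e^{-cd(y,y')}dy'\right).
\end{equation}
\pf By continuity we may assume that $x\notin D$. Apply Lemma 4.4 to $D\cup\{x\}$ and let $\cC$ be
the cluster containing $x$. Let $v$ be a unit vector spanning the range of
$\Pi_\cC-\Pi_{\cC\setminus\{x\}}$. It is attached to $x$. By Lemma 3.1,
$\tilde H_{D\cup\{x\}}$ has no kernel in the $N$-particle sector, so
$$ \|a(v)\Psi_D\|^2=\la\Psi_D,\tilde H_{D\cup\{x\}}\Psi_D\ra\ge c . $$
Modulo $\Ran\Pi_D$, $v$ is a multiple of $f_x$. By (\ref{laughlin}), $a(v)\Psi_D$ is therefore a
multiple of $\Psi_{D^x}$, and
$$ \la\Psi_{D^x},O_Y\Psi_{D^x}\ra=
\frac{\la\Psi_D,a(v)^*O_Ya(v)\Psi_D\ra}{\la\Psi_D,n(v)\Psi_D\ra}. $$
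The commutator $[O_Y,a(v)]$ is exponentially small in $d(x,Y)$. Lemma 4.3, applied to $n(v)$ and
$O_Y$, now gives the first claim.

The density of $\Sigma_{D^x}-\Sigma_D$ is thus bounded by $Ce^{-c(d(x,y)-d(y,y'))}$. By part (c)
for $D$ and $D^x$, it is also bounded by $Ce^{-cd(y,y')}$. The geometric mean of these bounds,
with weights $\frac13$ and $\frac23$, gives (\ref{diff}).\qed

Let $y^*$ be the antipode of $y$ and define
$$ K_D(x,y)=\int\left(G(y^*,y')-G(x,y')\right)\Sigma_D(y,dy'). $$
In the definition of the response we may take $\phi=\int G(x,\cdot)b(x)dx$. Since $\int b=0$,
\begin{equation}\label{resp}
\dot\rho(y)=-\int\phi(y')\,\Sigma_D(y,dy')=\int K_D(x,y)b(x)\,dx .
\end{equation}
The symmetry and the zero mass of $\Sigma_D$ show that $\sigma=\int K_D(x,y)dy$ does not depend
on $x$. Part (d) follows at once from (\ref{resp}) and the next two lemmas. The first says that
inserted flux collects its charge locally, and the second determines the amount.

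\stat{Lemma 6.2}{\sl With $d=d(x,y)$, $|K_D(x,y)|\le C(1+\log_+(1/d))\,e^{-cd}$.}
\pf By (\ref{plasma}),
$\nabla_x\rho_{D^x}(y)=3\int\nabla_xG(x,y')\,\Sigma_{D^x}(y,dy')$. Hence the function
$$ \Lambda(x,y)=\rho_{D^x}(y)-\rho_D(y)+3K_D(x,y) $$
satisfies
\begin{equation}\label{grad}
\nabla_x\Lambda(x,y)=3\int\nabla_xG(x,y')\,(\Sigma_{D^x}-\Sigma_D)(y,dy').
\end{equation}
By (\ref{diff}) this is bounded by $C(1+1/d)e^{-cd}$. Since $K_D(y^*,y)=0$, Lemma 6.1 gives
$|\Lambda(y^*,y)|\le Ce^{-c\pi\varrho}$. Integrating along the geodesic from $y^*$ to $x$, we
obtain the stated bound for $\Lambda$. By Lemma 6.1 it then holds for $K_D$.\qed

\stat{Lemma 6.3}{\sl $|\sigma-\frac13|\le Ce^{-c\sqrt Q}$.}
\pf Since $\Psi_{D^x}$ has one particle fewer than $\Psi_D$,
\begin{equation}\label{mass}
\int\Lambda(x,y)\,dy=3\sigma-1 .
\end{equation}
For a smooth $u$ with $|u|+|\Delta u|\le C$ put $\Lambda_u(x)=\int\Lambda(x,y)u(y)dy$. Let
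$\ell=\varrho/10$. We claim that
\begin{equation}\label{harm}
|\nabla\Lambda_u(x)|\le Ce^{-c\ell}\quad\hbox{if $u$ is harmonic within distance $2\ell$ of $x$.}
\end{equation}
By (\ref{grad}) and symmetry,
$\nabla\Lambda_u(x)=3\int\nabla_xG(x,y')\,(q_{D^x}-q_D)(y')\,dy'$, where, as in (\ref{resp}),
$$ q_D(y')=\int u(y)\,\Sigma_D(y',dy)=-\frac1{4\pi}\int K_D(x',y')\,\Delta u(x')\,dx' . $$
If $d(x,y')\ge\ell$, the first expression and (\ref{diff}) give $q_{D^x}-q_D=O(e^{-c\ell})$. If
$d(x,y')<\ell$, the second expression and Lemma 6.2, applied to $D$ and to $D^x$, show that
$q_D$ and $q_{D^x}$ are each $O(e^{-c\ell})$. This proves (\ref{harm}), powers of $Q$ being
absorbed by decreasing $c$.

The longitude is harmonic away from the poles, but it is not single-valued. Let $x_0$, $x_1$ be
the points of the equator with longitudes $0$ and $\pi$. Choose $u_+$ and $u_-$ as above, equal
to continuous branches of the longitude within distance $2\ell$ of the two half-equators from
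$x_0$ to $x_1$, and with $u_\pm(x_0)=0$. Integrating (\ref{harm}) along these two arcs gives
$$ \Lambda_{u_+-u_-}(x_1)=\Lambda_{u_+-u_-}(x_0)+O(e^{-c\ell}). $$
Now $u_+-u_-$ equals $0$ within distance $2\ell$ of $x_0$, and $2\pi$ within distance $2\ell$ of
$x_1$. By the decay of $\Lambda$ and (\ref{mass}), the last equation reads
$2\pi(3\sigma-1)=O(e^{-c\ell})$.\qed

This completes the proof of Theorem 3.2.

It remains to prove Corollary 3.3 (ii). Here constants may depend on everything except
$\varepsilon$. Let $D'$ consist of the $Q-3(N-1)$ strongest impurities, and let $\omega$ be the
least of their strengths ($\omega=1$ if $D'$ is empty). Regard the quadratic forms of Section II
as matrices on the fixed space of $N$-particle polynomials. Let $I_t$ be the squared norm, $A_t$
the energy of the interaction and of the impurities in $D'$, and $V_t$ that of the other
impurities.

The kernel of $A_t$ is spanned by $\Psi_{D'}$. For $|t|\le1$ the inverse $A_t^{-1}$, taken on
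the orthogonal complement and extended by zero, has norm at most $C/\omega$, while
$\|V_t\|=o(\omega)$ as $\varepsilon\to0$. The lowest eigenvalue $E_t$ of $A_t+V_t$ relative to
$I_t$ is therefore simple and $o(\omega)$. Its eigenvector can be written as
$\Psi_{D'}+\chi_t$, where
$$ \chi_t=\Theta_t(\Psi_{D'}+\chi_t),\qquad\Theta_t=A_t^{-1}(E_tI_t-V_t). $$
The parameter $t$ enters only through the weight $\prod_ie^{-t\phi(x_i)}$. Hence
$\pm\dot A_t\le CA_t$, and likewise for $V_t$ and $I_t$. It follows that $|\dot E_t|\le CE_t$ and
that the derivative of $A_t^{-1}$ has norm at most $C/\omega$. Thus $\Theta_0$ and
$\dot\Theta_0$ tend to zero, and so do $\chi_0$ and $\dot\chi_0$. The response therefore
converges to that of $\Psi_{D'}$. Since $D'$ is $(4,R)$-sparse, Theorem 3.2 (d) applies to it.

\section*{References}
{\parindent=0pt\parskip=2pt
$^1$ J. Bellissard, A. van Elst, H. Schulz-Baldes, J. Math. Phys. {\bf 35}, 5373 (1994).

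$^2$ F. Germinet, A. Klein, J. H. Schenker, Ann. of Math. {\bf 166}, 215 (2007).

$^3$ T. C. Dorlas, N. Macris, J. V. Pul\'e, J. Stat. Phys. {\bf 87}, 847 (1997); Commun. Math.
Phys. {\bf 204}, 367 (1999).

$^4$ J. V. Pul\'e, M. Scrowston: {\sl The Spectrum of a Magnetic Schr\"odinger Operator with
Randomly Located Delta Impurities}, arXiv:math-ph/9904031 (1999).

$^5$ R. B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).

$^6$ F. D. M. Haldane, Phys. Rev. Lett. {\bf 51}, 605 (1983); S. A. Trugman, S. Kivelson, Phys.
Rev. B {\bf 31}, 5280 (1985).

$^7$ E. H. Rezayi, F. D. M. Haldane, Phys. Rev. B {\bf 32}, 6924 (1985).

$^8$ S. Bachmann, A. Bols, W. De Roeck, M. Fraas, J. Math. Phys. {\bf 62}, 011901 (2021); A.
Kapustin, N. Sopenko, J. Math. Phys. {\bf 61}, 101901 (2020).

$^9$ Q. Niu, D. J. Thouless, Y.-S. Wu, Phys. Rev. B {\bf 31}, 3372 (1985); S. Klevtsov, D.
Zvonkine, Phys. Rev. Lett. {\bf 128}, 036602 (2022).

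$^{10}$ B. Nachtergaele, S. Warzel, A. Young, Commun. Math. Phys. {\bf 383}, 1093 (2021).

$^{11}$ OpenAI: {\sl A Fock-space inequality and the Laughlin spectral gap}, preprint,
github.com/openai/math (2026).

$^{12}$ Q. Gao, arXiv:2610.12700 (2026); M. G. Scheer, E. Khalaf, arXiv:2610.18854 (2026); Y.
Liu, Z. Zhu, arXiv:2611.17871 (2026).

$^{13}$ OpenAI: {\sl Uniform Stability of the Spherical Laughlin Gap}, preprint,
github.com/openai/math (2026).

$^{14}$ S. Knabe, J. Stat. Phys. {\bf 52}, 6\relax27 (1988).

$^{15}$ M. B. Hastings, T. Koma, Commun. Math. Phys. {\bf 265}, 781 (2006); B. Nachtergaele, R.
Sims, Commun. Math. Phys. {\bf 265}, 119 (2006).

$^{16}$ M. Gebert, B. Nachtergaele, J. Reschke, R. Sims, Ann. Henri Poincar\'e {\bf 21}, 3609
(2020).

$^{17}$ M. Lemm, B. Nachtergaele, S. Warzel, A. Young, J. Math. Phys. {\bf 67}, 011901 (2026).

$^{18}$ Ph. A. Martin, Rev. Mod. Phys. {\bf 60}, 1075 (1988).

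$^{19}$ R. B. Laughlin, Phys. Rev. B {\bf 23}, 5632 (1981); P. St\v reda, J. Phys. C {\bf 15},
L717 (1982).

$^{20}$ Y. Aharonov, A. Casher, Phys. Rev. A {\bf 19}, 2461 (1979).

$^{21}$ W. Hoeffding, J. Amer. Statist. Assoc. {\bf 58}, 13 (1963).

$^{22}$ G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).
\par}

\end{document}
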